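\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Exs}[Thm]{Examples}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Product-preserving functors in infinite dimensions]{A classification theorem for product-preserving functors in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weil's \emph{bundles of near points} were shown by Eck, by Kainz and Michor, and by Luciano to exhaust the product-preserving bundle functors on finite-dimensional manifolds. Kriegl and Michor carried Weil's construction over to manifolds modelled on convenient vector spaces, where it is no longer exhaustive. We supply the missing classification. A product-preserving functor on convenient vector spaces is determined by its action on multilinear maps, which is a commutative monoid for Day convolution, and the monoids that occur are those admitting certain exponentials. The local ones among these classify the product-preserving bundle functors on manifolds with enough smooth functions. We also show that a product-preserving bundle endofunctor of Hilbert manifolds always has finite order, while one of Banach manifolds need not.
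\end{abstract}
\maketitle

\section{Introduction}

\emph{Bundles of near points}, introduced by Weil in~\cite{Weil}, put the tangent bundle, its iterates and the bundles of higher velocities on a common algebraic footing. A \emph{Weil algebra} is a finite-dimensional commutative real algebra $W=\R\oplus N$ with $N$ a nilpotent ideal. It determines a functor $T_W$ on smooth manifolds, which sends $\R^n$ to $W^n$ and acts on smooth maps by Taylor expansion. Each $T_W$ preserves finite products, and a theorem of Eck~\cite{Eck}, Kainz and Michor~\cite{KainzMichor} and Luciano~\cite{Luciano} gives the converse: every product-preserving bundle functor $F$ on finite-dimensional manifolds is $T_W$ for $W=F\R$, and natural transformations correspond to algebra homomorphisms. This is a basic tool in the theory of natural operations; see~\cite[Chapter~VIII]{KMS}.

The problem of extending this theory to infinite-dimensional manifolds was taken up by Kriegl and Michor~\cite{KM96}, who obtained a partial extension. They constructed $T_W$ on convenient manifolds, and used $C^\infty$-algebras to study functors from finite-dimensional manifolds to infinite-dimensional ones. Bertram and Souvay~\cite{BS} later constructed $T_W$ over general topological base rings. As far as we know, the classification itself has remained open for functors whose \emph{domain} contains infinite-dimensional manifolds. There are two obstacles. First, the algebra $F\R$ no longer determines $F$: the tangent bundle and its fibrewise bidual agree on $\R$. Second, the classical passage from polynomials to smooth maps uses nilpotence, and we shall see that nilpotence can fail. The purpose of this paper is to give the classification.

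We deal with the first obstacle by replacing $F\R$ with the restriction of $F$ to bounded multilinear maps. This is a commutative monoid for the convolution product of Day~\cite{Day}, and we call it a \emph{Day algebra}. For the second, we use the fact that smooth maps out of $U$ are represented by a space $\lambda U$ of distributions, so that everything depends on the value of $F$ at the single map $\delta\colon U\to\lambda U$. When $U$ is a vector space, $\delta$ turns addition into convolution, so $F(\delta)$ is an exponential map. It turns out that a Day algebra comes from at most one product-preserving functor, and that it comes from one exactly when this exponential exists (Theorem~\ref{thm:linear}). Adding the requirement that $F\R$ be a local ring yields the classification of bundle functors (Theorem~\ref{thm:main}). This holds on a category of manifolds which contains all convenient vector spaces, all metrisable Hilbert manifolds, and the manifolds of smooth maps on compact manifolds. Neither finite order nor continuous dependence of $F(f)$ on $f$ is assumed.

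Manifolds without bump functions need separate treatment. A local form of the exponential condition classifies the functors on convex open sets, and these act on all Fr\'echet manifolds (Theorem~\ref{thm:convex}). In finite order, the classification holds for any class of model spaces (Theorem~\ref{thm:finite}). Finite order is automatic for functors from Hilbert manifolds to Banach manifolds (Theorem~\ref{thm:hilbert}), but not for endofunctors of Banach manifolds (Theorem~\ref{thm:infinite}). In infinite order our arguments need $F$ to be defined on spaces of distributions. Thus we do not classify infinite-order functors given on Banach or Fr\'echet manifolds alone, nor do we determine the values of infinite-order functors on manifolds outside the classes just named.

Section~\ref{sec:background} fixes the definitions and recalls what we need from convenient calculus. Section~\ref{sec:day} associates a Day algebra to each product-preserving functor. Section~\ref{sec:near} proves uniqueness and existence results for near points with values in a Day algebra, from which Section~\ref{sec:class} deduces the classification. Section~\ref{sec:finite} makes it explicit in finite order, and Section~\ref{sec:infinite} constructs the example of infinite order.

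\section{Background}
\label{sec:background}

We use the calculus of~\cite{FK,KM97}. A \emph{convenient vector space} is a Mackey-complete real locally convex space, considered up to bornological isomorphism. \emph{Open} means open in the final topology of the smooth curves, and a map is \emph{smooth} if it preserves smooth curves. For Banach and Fr\'echet spaces these notions are the usual ones. A multilinear map is smooth just when it is bounded, and a smooth additive map is linear. The spaces $L(E_1,\dots,E_n;G)$ of bounded multilinear maps and $C^\infty(U,G)$ of smooth maps are convenient and obey the exponential laws, limits of convenient spaces are convenient, and Taylor's formula holds with integral remainder; see~\cite[Sections~2, 3 and~5]{KM97}. We write $\cat{Man}$ for the category of Hausdorff manifolds modelled on open subsets of convenient spaces.

\begin{Defn}
A subset of a manifold $M$ is \emph{s-open} if it is a union of sets $\{\varphi\neq0\}$ with $\varphi\in C^\infty(M,\R)$. We call $M$ \emph{admissible} if it is covered by s-open sets which are diffeomorphic to s-open subsets of convenient spaces.
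\end{Defn}

The s-open sets form a topology, for which all smooth maps are continuous. Every convenient space is admissible, and so are finite products of admissible manifolds. If $M$ and its model spaces are smoothly regular, that is, have enough bump functions, then all their open sets are s-open and $M$ is admissible. This covers the metrisable manifolds modelled on Hilbert or nuclear Fr\'echet spaces~\cite[Section~16]{KM97}.

\begin{Lemma}\label{lem:extend}
Let $U\subseteq M$ be s-open, $x\in U$, and $f\colon U\to G$ a smooth map to a convenient space. Some smooth $\tilde f\colon M\to G$ agrees with $f$ on an s-open neighbourhood of $x$. Hence the s-open subsets of $U$ are s-open in $M$.
\end{Lemma}
\begin{proof}
Choose $\varphi$ with $\varphi(x)=1$ and $\{\varphi\neq0\}\subseteq U$, and a smooth $\theta\colon\R\to\R$ which is $0$ below $\frac13$ and $1$ above $\frac23$. Extend $(\theta\circ\varphi)f$ by zero.
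\end{proof}

By a \emph{class of models} we mean a class $\C$ of convenient spaces which contains $\R$ and is closed under finite products. We consider the following full subcategories $\M$ of $\cat{Man}$, each with distinguished open subsets, called \emph{pieces}:
\begin{itemize}
\item $\cat{Adm}$, the admissible manifolds, with their s-open subsets;
\item $\cat{Cvx}$, the convex open subsets of convenient spaces, with their convex open subsets;
\item $\cat{Man}_\C$, the manifolds modelled on $\C$, with all their open subsets.
\end{itemize}
In the first two cases every convenient space counts as a model space.

\begin{Defn}\label{def:bundle}
A \emph{product-preserving bundle functor} on $\M$ is a functor $F\colon\M\to\cat{Man}$ with natural maps $p_M\colon FM\to M$ such that:
\begin{enumerate}[(i)]
\item $F$ preserves finite products;
\item each $p_M$ is a locally trivial bundle;
\item for each piece $U\subseteq M$, the map $FU\to FM$ is a diffeomorphism onto $p_M^{-1}(U)$;
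\item for each model space $E$, the abelian Lie group $(FE,F(+))$ has a smooth exponential map.
\end{enumerate}
Morphisms are natural transformations commuting with $p$. We say that $F$ has \emph{order at most $k$} if the restriction of $F(f)$ to the fibre over $x$ depends only on the $k$-jet of $f$ at $x$.
\end{Defn}

Condition (iv) is automatic if $FE$ is a Banach manifold or, more generally, a regular Lie group. We use (iii) to identify $FU$ with $p_M^{-1}(U)$.

\begin{Exs}\hfill
\begin{enumerate}[(i)]
\item The Weil functor $T_W$ of~\cite{KM96} has $T_WE=W\otimes E$.
\item Infinite jets of curves form a functor with $FE=E[[t]]$.
\item Sending $U\subseteq E$ to $U\times E''$, and $f$ to $(x,\xi)\mapsto(f(x),df(x)''\xi)$, gives the bundle of first-order operational tangent vectors~\cite[Section~28]{KM97}. It agrees with the tangent functor in finite dimensions but not at $c_0$, and so is not a Weil functor.
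\end{enumerate}
\end{Exs}

The next two lemmas reduce the study of bundle functors to charts.

\begin{Lemma}\label{lem:vector}
For a product-preserving bundle functor $F$ and a model space $E$, the Lie group $FE$ is the additive group of a convenient space.
\end{Lemma}
\begin{proof}
By (i), $F\R$ is a commutative ring, $FE$ is a module over it, and $p_\R$ is a ring homomorphism. Applying $F$ to the points of $\R$ gives a ring homomorphism $\R\to F\R$, so $FE$ is uniquely divisible. By (ii) and (iv), there is a smooth homomorphism $\gamma\colon\R\to(F\R,+)$ with $p_\R\gamma=\id$. The element $\gamma(1)$ lies in $F(0,\infty)$, so is invertible. Thus $\sigma(t)=\gamma(1)^{-1}\gamma(t)$ is smooth and additive, with $\sigma(1)=1$.

Define a smooth map $\psi\colon FE\to T_0FE$ by $\psi(v)=\frac d{dt}\big|_0\sigma(t)v$. One-parameter subgroups are determined by their derivatives at $0$. Hence $\exp$ is a homomorphism, and $\exp\psi(v)=\sigma(1)v=v$. Moreover $\exp(tX)=\sigma(t)\exp(X)$ for rational $t$, so for all $t$, and therefore $\psi(\exp X)=X$. So $\exp$ is an isomorphism of Lie groups.
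\end{proof}

\begin{Lemma}\label{lem:glue}
For $\M=\cat{Adm}$ or $\cat{Man}_\C$, restriction is an equivalence between product-preserving bundle functors on $\M$ and those on the full subcategory of pieces of model spaces. If $\C$ consists of Fr\'echet spaces, we may restrict further to convex open sets.
\end{Lemma}
\begin{proof}
This is the usual gluing argument. The pieces of $M$ form a topology for which smooth maps are continuous, and $M$ has an atlas whose charts identify pieces of $M$ with pieces $U_i$ of model spaces. Given $F$ on the latter, glue the $FU_i$ along the images of the transition maps; the cocycle condition holds by functoriality. The result is Hausdorff because $M$ and the $FU_i$ are. Define $F(f)$ in charts. The local definitions agree by (iii), and the axioms can be checked in charts. By (iii) again, every bundle functor on $\M$, and every morphism, is recovered in this way from its restriction. In a Fr\'echet space $E$, the convex open sets form a base closed under finite intersections, so from them we can first define $FU=p_E^{-1}(U)$ for every open $U$, and $F(f)$ locally.
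\end{proof}

Our main tool is the following representability theorem of Fr\"olicher and Kriegl~\cite[5.1.1]{FK}; see also~\cite[23.6]{KM97}.

\begin{Thm}\label{thm:free}
For each open subset $U$ of a convenient space there are a convenient space $\lambda U$ and a smooth map $\delta=\delta_U\colon U\to\lambda U$ such that composition with $\delta$ is an isomorphism of convenient spaces $L(\lambda U;G)\cong C^\infty(U,G)$ for every convenient $G$.
\end{Thm}

We write $\hat f$ for the bounded linear map with $\hat f\delta=f$, and $\lambda f\colon\lambda U\to\lambda U'$ for the one induced by a smooth $f\colon U\to U'$. By the exponential laws, smooth maps $U_1\times\dots\times U_n\to G$ correspond in the same way to bounded multilinear maps $\lambda U_1\times\dots\times\lambda U_n\to G$. So such multilinear maps can be defined, and compared, on elements of the form $\delta x$.

\section{Product-preserving functors as Day algebras}
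\label{sec:day}

We now introduce the structures which take the place of commutative algebras.

\begin{Defn}
A \emph{Day algebra} $A$ on a class of models $\C$ comprises a convenient space $AE$ for each $E\in\C$, and bounded linear maps
\[
A\colon L(E_1,\dots,E_n;G)\to L(AE_1,\dots,AE_n;AG)\qquad(n\geqslant0)
\]
preserving identities, substitution of multilinear maps into one another, and permutation of arguments. For $n=0$ we write this map as $\iota\colon G\to AG$. A \emph{morphism} $\tau\colon A\to B$ is a family of bounded linear maps $AE\to BE$ with
\[
\tau\bigl(A(b)(u_1,\dots,u_n)\bigr)=B(b)(\tau u_1,\dots,\tau u_n)\qquad(n\geqslant0).
\]
\end{Defn}

When $\C$ is the class of all convenient spaces, a Day algebra is an enriched lax symmetric monoidal endofunctor for the completed tensor product. Questions of size aside, this is a commutative monoid for Day convolution~\cite{Day}; only the elementary definition will be used below.

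Being additive, $A$ preserves finite products. The space $A\R$ is a commutative algebra with unit $1=\iota(1)$, and each $AE$ is a unital module over it. Let $I$ be the Day algebra with $IE=E$ and $I(b)=b$. An \emph{augmentation} is a morphism $\eps\colon A\to I$; it gives a splitting $AE=\iota E\oplus NE$ with $NE=\ker\eps_E$. Morphisms of augmented Day algebras are required to commute with $\eps$. We call $(A,\eps)$ \emph{local} if each $a\in A\R$ with $\eps(a)\neq0$ is invertible.

By a \emph{product-preserving functor on $\C$} we mean a functor $F$, from the spaces in $\C$ and smooth maps to convenient spaces and smooth maps, which preserves finite products and takes the addition of $E$ to that of $FE$. Morphisms are natural transformations with smooth components. By Lemma~\ref{lem:vector}, every product-preserving bundle functor restricts to such a functor. There are also non-local examples, such as $C^\infty(S^1,-)$.

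\begin{Prop}\label{prop:linear}
Let $F$ be a product-preserving functor on $\C$. Then $F$ takes smooth one-parameter families of maps to smooth families, and its restriction to bounded multilinear maps is a Day algebra $F_\lin$. Each natural transformation $F\Rightarrow F'$ is a morphism $F_\lin\to F'_\lin$.
\end{Prop}
\begin{proof}
Applying $F$ to points gives additive maps $\iota\colon E\to FE$ with $F(f)\iota=\iota f$. Put $1=\iota(1)\in F\R$. We claim that $\iota(t)=t\cdot1$ for all real $t$. This holds for rational $t$ by additivity. In general, choose rationals $q_n$ with $|q_n-t|\leqslant2^{-n}$. There is a smooth $h\colon\R\to\R$ with $h(0)=t$ and $h(1/n)=q_n$: add to the constant $t$ disjoint bumps of height $q_n-t$ and width of order $n^{-2}$. Since $s\mapsto F(h)(s\cdot1)$ is a smooth curve,
\[
\iota(t)=F(h)(0)=\lim_nF(h)(\tfrac1n\cdot1)=\lim_n\iota(q_n)=t\cdot1.
\]
For a smooth $H\colon\R\times E\to G$, it follows that $F(H(t,-))(u)=F(H)(t\cdot1,u)$, which is smooth in $(t,u)$.

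Since $F$ preserves products and addition, it takes a bounded multilinear map $b$ to a smooth multiadditive map, which is therefore bounded and multilinear. For the same reason it preserves sums, substitutions and permutations. The map $b\mapsto F(b)$ is additive and, by the previous paragraph, preserves smooth curves; so it is bounded and linear. Finally, the components of a natural transformation are additive by naturality at $+$, hence bounded and linear, and they commute with each $F(b)$.
\end{proof}

If $F$ is a bundle functor, then $\eps=p$ is an augmentation of $F_\lin$. It is local, as we see by applying $F$ to the inversion map of $(0,\infty)$.

\section{Near points as exponentials}
\label{sec:near}

Weil defined a near point of a manifold as a homomorphism from its algebra of smooth functions to $W$. We do the same with vector-valued functions. In this section and the next, Day algebras are defined on the class of all convenient spaces.

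\begin{Defn}
Let $A$ be a Day algebra and let $i\colon U\to E$ be the inclusion of an open set. An \emph{$A$-near point} $\alpha$ of $U$ assigns an element $\alpha(f)\in AG$ to each smooth map $f\colon U\to G$ into a convenient space, in such a way that
\begin{equation}\label{eq:mult}
\alpha\bigl(b(f_1,\dots,f_n)\bigr)=A(b)\bigl(\alpha(f_1),\dots,\alpha(f_n)\bigr)
\end{equation}
for each bounded $n$-linear $b$ with $n\geqslant0$. Its \emph{position} is $\alpha(i)\in AE$.
\end{Defn}

As in the Yoneda lemma, we have $\alpha(f)=A(\hat f)(\alpha(\delta))$. In particular $\alpha$ is linear in $f$. The following uniqueness result is our substitute for nilpotence.

\begin{Prop}\label{prop:rigid}
If $U$ is convex, then two $A$-near points of $U$ with the same position are equal.
\end{Prop}
\begin{proof}
Let $\alpha$ and $\beta$ have position $u$, and put $\mu=\alpha(\delta)$ and $\nu=\beta(\delta)$. Given a smooth $f\colon U\to G$, the map $g(x,y)=\int_0^1df(y+s(x-y))\,ds$ is smooth from $U\times U$ to $L(E;G)$, and
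\[
f(x)-f(y)=g(x,y)x-g(x,y)y.
\]
Define bounded multilinear maps $q\colon\lambda U\times\lambda U\times E\to G$ and $q_1,q_2\colon\lambda U\times\lambda U\to G$ by
\[
q(\delta x,\delta y,z)=g(x,y)z,\quad q_1(\delta x,\delta y)=g(x,y)x,\quad q_2(\delta x,\delta y)=g(x,y)y,
\]
and let $m\colon\lambda U\to\R$ be given by $m(\delta x)=1$. Then
\[
q_1(a,b)-q_2(a,b)=m(b)\hat f(a)-m(a)\hat f(b).
\]
Applying $A$, and using $A(m)\mu=A(m)\nu=1$, we obtain
\begin{equation}\label{eq:diff}
A(q_1)(\mu,\nu)-A(q_2)(\mu,\nu)=\alpha(f)-\beta(f).
\end{equation}

Now transpose $q_1$ and $q$ in their second argument, to get $q_1'\colon\lambda U\to L(\lambda U;G)$ and $q'\colon\lambda U\times E\to L(\lambda U;G)$. These satisfy $q_1'(\delta x)=q'(\delta x,x)$ for all $x\in U$. Applying $\alpha$ to this equality of smooth maps gives $A(q_1')(\mu)=A(q')(\mu,u)$. Applying $A(\ev)(-,\nu)$ then gives
\[
A(q_1)(\mu,\nu)=A(q)(\mu,\nu,u).
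\]
Transposing instead in the first argument, and using $\beta$, we find in the same way that $A(q_2)(\mu,\nu)=A(q)(\mu,\nu,u)$. So the left side of~\eqref{eq:diff} is zero.
\end{proof}

Existence will come from the convolution of distributions, whose relation to the derivative of $\delta$ is familiar from~\cite{BET}. We treat two cases together. In the \emph{global case}, put $\V(E)=\{E\}$. In the \emph{local case}, let $\V(E)$ be the set of convex open neighbourhoods of $0$ in $E$. In either case, form the convenient space
\[
R(E)=\lim_{V\in\V(E)}A(\lambda V),
\]
the limit being taken along the maps induced by inclusions. We write $a_V$ for the components of $a\in R(E)$.

Since $\frac12V+\frac12V=V$, there is a bounded bilinear map $\lambda(\frac12V)\times\lambda(\frac12V)\to\lambda V$ sending $(\delta x,\delta y)$ to $\delta(x+y)$. Applying $A$ gives a bounded bilinear product $*$ on $R(E)$. It is commutative and associative, with unit $(\iota(\delta_V0))_V$, because the corresponding multilinear identities hold on elements $\delta x$ with $x\in\frac14V$. For the same reason, a bounded linear $\ell\colon E\to G$ induces an algebra homomorphism
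\[
\ell_*\colon R(E)\to R(G),\qquad(\ell_*a)_V=A(\lambda\ell)(a_{\ell^{-1}V}).
\]
Finally, the maps $A(d\delta_V(0))$ are the components of a bounded linear map $\eta\colon AE\to R(E)$, and the chain rule gives $\ell_*\eta=\eta A(\ell)$.

\begin{Prop}\label{prop:exist}
Let $u\in AE$, and let $\gamma\colon(\R,+)\to(R(E),*)$ be a smooth monoid homomorphism with $\gamma'(0)=\eta(u)$. For each $V\in\V(E)$, the formula $\alpha(f)=A(\hat f)(\gamma(1)_V)$ defines an $A$-near point of $V$ with position $u$.
\end{Prop}
\begin{proof}
Two smooth homomorphisms $\gamma_1,\gamma_2$ from $\R$ to the multiplicative monoid of a commutative convenient algebra are equal if $\gamma_1'(0)=\gamma_2'(0)$, for then $\gamma_1(t)\gamma_2(-t)$ has derivative zero. Let $n\geqslant0$, let $j_1,\dots,j_n\colon E\to E^n$ be the injections, and let $\Delta=\sum_rj_r$ be the diagonal. Both sides of
\begin{equation}\label{eq:grouplike}
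\Delta_*\gamma(t)=(j_1)_*\gamma(t)*\dots*(j_n)_*\gamma(t)
\end{equation}
are smooth homomorphisms in $t$ with derivative $\eta(A(\Delta)u)$ at $0$, and so they are equal. The component of~\eqref{eq:grouplike} at $V^n$ reads
\begin{equation}\label{eq:grouplike2}
A(\lambda\Delta)(\gamma(t)_V)=A(\kappa)(\gamma(t)_V,\dots,\gamma(t)_V),
\end{equation}
where $\kappa\colon(\lambda V)^n\to\lambda(V^n)$ is the multilinear map with $\kappa(\delta x_1,\dots,\delta x_n)=\delta(x_1,\dots,x_n)$.

Given $b$ and $f_1,\dots,f_n$ as in~\eqref{eq:mult}, define $h(x_1,\dots,x_n)=b(f_1x_1,\dots,f_nx_n)$ on $V^n$. Then $\hat h\circ\lambda\Delta$ is the linear map corresponding to $b(f_1,\dots,f_n)$, while $\hat h\circ\kappa=b\circ(\hat f_1\times\dots\times\hat f_n)$. So applying $A(\hat h)$ to~\eqref{eq:grouplike2} at $t=1$ proves~\eqref{eq:mult}.

It remains to find the position. Put $c(t)=A(\hat\imath)(\gamma(t)_V)$, which does not depend on $V$. With $m(\delta x)=1$ as before, the case $n=0$ of~\eqref{eq:grouplike2} says that $A(m)(\gamma(t)_V)=1$. The map $\hat\imath$ sends the convolution of $a,b\in\lambda(\frac12V)$ to $m(b)\hat\imath(a)+m(a)\hat\imath(b)$. Hence $c(s+t)=c(s)+c(t)$. Also $c'(0)=A(\hat\imath\circ d\delta(0))u=u$, and so $\alpha(i)=c(1)=u$.
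\end{proof}

\begin{Defn}
A Day algebra $A$ is \emph{exponential} if, in the global case, there is for each $E$ a smooth monoid homomorphism
\[
e\colon(AE,+)\to(R(E),*)=(A(\lambda E),*)
\]
whose derivative at $0$ is $\eta$. An augmented Day algebra is \emph{locally exponential} if, in the local case, there is for each $E$ a smooth monoid homomorphism $e\colon(NE,+)\to(R(E),*)$ whose derivative at $0$ is the restriction of $\eta$.
\end{Defn}

By the first sentence of the preceding proof, $e$ is unique if it exists. So these are properties of $A$, and not further structure. They are analogous to the classical use of the group $e^{ita}$ to decide whether an operator $a$ has a smooth functional calculus~\cite{CF}.

\section{A classification theorem for product-preserving functors}
\label{sec:class}

We can now classify product-preserving functors, beginning with vector spaces, where no locality is involved.

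\begin{Thm}\label{thm:linear}
The assignment $F\mapsto F_\lin$ is an equivalence between the category of product-preserving functors on convenient vector spaces and the category of exponential Day algebras. The functor corresponding to $A$ has $FE=AE$ and
\begin{equation}\label{eq:formula}
F(f)(u)=A(\hat f)(e(u)).
\end{equation}
\end{Thm}
\begin{proof}
Let $A=F_\lin$, and put $e=F(\delta_E)$. Since $\delta_E$ takes addition to convolution, $e$ is a smooth monoid homomorphism. By Taylor's formula,
\begin{equation}\label{eq:taylor}
\delta(tx)=\delta(0)+t\,d\delta(0)x+t^2\rho(t,x)
\end{equation}
with $\rho$ smooth. Applying $F$ and evaluating at $(t\cdot1,u)$ gives
\[
e(tu)=e(0)+t\eta(u)+t^2F(\rho)(t\cdot1,u).
\]
So $A$ is exponential, and~\eqref{eq:formula} follows from $f=\hat f\delta$.

The assignment is clearly faithful. To see that it is full, let $\tau\colon F_\lin\to F'_\lin$ be a morphism and let $u\in FE$. Then $f\mapsto\tau(F(f)u)$ and $f\mapsto F'(f)(\tau u)$ are $F'_\lin$-near points of $E$ with position $\tau u$. They agree by Proposition~\ref{prop:rigid}, so $\tau$ is natural for all smooth maps.

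Finally, let $A$ be exponential. Applying Proposition~\ref{prop:exist} to $\gamma(t)=e(tu)$ gives a near point $\alpha_u$ with position $u$. Define $F(f)(u)=\alpha_u(f)$. This is the right side of~\eqref{eq:formula}, so is smooth in $u$, and $F(\id)=\id$. For $f\colon E\to G$, the assignment $g\mapsto\alpha_u(gf)$ is a near point of $G$ with position $F(f)(u)$. By Proposition~\ref{prop:rigid} it equals $\alpha_{F(f)(u)}$, which says that $F(gf)=F(g)F(f)$. By~\eqref{eq:mult}, $F$ agrees with $A$ on bounded linear maps, and so preserves products and addition. Applying~\eqref{eq:mult} to the projections of $E_1\times\dots\times E_n$ shows that it agrees with $A$ on multilinear maps too. Thus $F_\lin=A$.
\end{proof}

Passing to manifolds, we obtain our main result.

\begin{Thm}\label{thm:main}
The category of product-preserving bundle functors on admissible manifolds is equivalent, via $F\mapsto(F_\lin,p)$, to the category of augmented Day algebras which are local and exponential.
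\end{Thm}
\begin{proof}
We have seen that $F_\lin$ is local and exponential. By Lemma~\ref{lem:glue} we need only consider s-open subsets $U$ of convenient spaces. For these, Definition~\ref{def:bundle}(iii) forces
\begin{equation}\label{eq:local}
FU=\eps^{-1}(U)\qquad\text{and}\qquad F(f)(u)=F(\tilde f)(u),
\end{equation}
where $\tilde f$ is any globally defined smooth map agreeing with $f$ on an s-open neighbourhood of $\eps(u)$, as provided by Lemma~\ref{lem:extend}. A morphism of augmented Day algebras commutes with each $F(\tilde f)$ by Theorem~\ref{thm:linear}, and hence with each $F(f)$. So our functor is fully faithful.

Conversely, let $(A,\eps)$ be local and exponential, and let $F$ be the corresponding functor on vector spaces. Since $I$ corresponds to the identity functor, $\eps$ is natural for smooth maps. We extend $F$ by~\eqref{eq:local}. To see that this is well defined, let $h$ be the difference of two choices of $\tilde f$. It vanishes on an s-open neighbourhood of $x=\eps(u)$, so there is a smooth real function $\varphi$ with $\varphi(x)\neq0$ and $\varphi h=0$. Then
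\[
F(\varphi)(u)\cdot F(h)(u)=0.
\]
The first factor has augmentation $\varphi(x)$, so is invertible, and therefore $F(h)(u)=0$.

One choice of $\tilde f$ serves for all $u$ over a neighbourhood of $x$, so $F(f)$ is smooth. It covers $f$ by naturality of $\eps$. Functoriality holds because $\tilde g\tilde f$ agrees with $gf$ on an s-open neighbourhood of $x$. The remaining axioms follow from $\eps^{-1}(U)\cong U\times NE$ and $A(E\times E')\cong AE\times AE'$.
\end{proof}

The Weil functors correspond to the Day algebras $W\otimes(-)$. For infinite-dimensional algebras, the exponential condition does not follow from locality.

\begin{Ex}
Let $W$ be the Banach algebra of series $\sum a_kt^k$ with $\sum2^{-k^2}|a_k|<\infty$. It is generated by the quasinilpotent element $t$, so is local, and completed tensor product with $W$ is a local Day algebra. Suppose that it came from a functor $F$. By Taylor's formula, $F(h)(t)\in W$ would be the Taylor series at $0$ of $h$, for every $h\in C^\infty(\R,\R)$. By Borel's theorem $W$ would then contain every formal power series, which it does not.
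\end{Ex}

When germs of smooth maps cannot be extended globally, we use the local form of the exponential condition instead.

\begin{Thm}\label{thm:convex}
The category of product-preserving bundle functors on $\cat{Cvx}$ is equivalent to that of locally exponential augmented Day algebras. Each such algebra induces a product-preserving bundle functor on all Fr\'echet manifolds. The restriction to Fr\'echet manifolds of any product-preserving bundle functor $F$ on $\cat{Man}$ is the one induced by $F_\lin$.
\end{Thm}
\begin{proof}
Given $F$ on $\cat{Cvx}$, put $e(n)_V=F(\delta_V)(n)$ for $n\in NE$. This is a smooth monoid homomorphism, since $\delta_V(x+y)$ is the convolution of $\delta x$ and $\delta y$ for $x,y\in\frac12V$. Its derivative is $\eta$, by~\eqref{eq:taylor} applied on $(-1,1)\times(V\cap-V)$. Full faithfulness follows from Proposition~\ref{prop:rigid}, exactly as in Theorem~\ref{thm:linear}.

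Conversely, let $A$ be locally exponential. For convex open $U\subseteq E$, put $FU=\eps^{-1}(U)$. For $u=\iota x+n\in FU$ and smooth $f\colon U\to G$, put
\[
F(f)(u)=A(\hat f_x)(e(n)_V),\qquad f_x=f(x+-)\colon V\to G,
\]
where $V\in\V(E)$ satisfies $x+V\subseteq U$. This is independent of $V$. Given $x_0\in U$, the set $V=\frac12(U-x_0)$ serves for all $x\in x_0+V$, and $\hat f_x$ is smooth in $x$ by Theorem~\ref{thm:free}; so $F(f)$ is smooth. By Proposition~\ref{prop:exist}, $f\mapsto F(f)(u)$ is a near point of $U$ with position $\iota x+n$. Its composite with $\eps$ is an $I$-near point with position $x$, and so is evaluation at $x$ by Proposition~\ref{prop:rigid}. Thus $F(f)$ covers $f$. Functoriality and the equality $F_\lin=A$ follow as in Theorem~\ref{thm:linear}, and the bundle axioms as in Theorem~\ref{thm:main}. The last two assertions now follow from Lemma~\ref{lem:glue}.
\end{proof}

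\section{An explicit form in finite order}
\label{sec:finite}

For functors of finite order, distributions are not needed, and we can work with any class of models $\C$. Say that an augmented Day algebra on $\C$ has \emph{height at most $k$} if $A(b)(n_1,\dots,n_r)=0$ whenever $b$ is $r$-linear with $r>k$ and $\eps(n_1),\dots,\eps(n_r)$ are all zero.

\begin{Thm}\label{thm:finite}
The category of product-preserving bundle functors of order at most $k$ on $\cat{Man}_\C$ is equivalent to that of augmented Day algebras of height at most $k$ on $\C$. The functor corresponding to $A$ is given in charts by
\begin{equation}\label{eq:finite}
F(f)(\iota x+n)=\sum_{r=0}^k\frac1{r!}A\bigl(d^rf(x)\bigr)(n,\dots,n)\qquad(n\in NE).
\end{equation}
\end{Thm}
\begin{proof}
For a Day algebra $A$ and a bounded polynomial $P(y)=\sum_rb_r(y,\dots,y)$, put $P_A(u)=\sum_rA(b_r)(u,\dots,u)$. The polynomial determines each $b_r$ up to symmetrisation, so $P_A$ is well defined. Since $A$ preserves sums and substitution, $(QP)_A=Q_AP_A$.

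Suppose that $F$ has order at most $k$, and let $A=F_\lin$. An $r$-linear map with $r>k$ has zero $k$-jet at the origin, so $A$ has height at most $k$. We have $F(P)=P_A$ for polynomials $P$, and replacing $f$ by its Taylor polynomial at $x$ gives~\eqref{eq:finite}. Morphisms of augmented Day algebras commute with this formula, so we have full faithfulness by Lemma~\ref{lem:glue}.

Conversely, let $A$ have height at most $k$, and define $F(f)$ on $FU=\eps^{-1}(U)$ by~\eqref{eq:finite}. It is smooth and covers $f$. A polynomial with zero $k$-jet at $x$ has the form $P(y)=\sum_{r>k}b_r(y-x,\dots,y-x)$, so that $P_A(\iota x+n)=0$. Hence $F(f)(u)=P_A(u)$ for \emph{any} polynomial $P$ with the same $k$-jet as $f$ at $\eps(u)$. Functoriality now follows from the chain rule for jets and the equation $(QP)_A=Q_AP_A$. The same description gives $F_\lin=A$, and the bundle axioms follow as before. Lemma~\ref{lem:glue} completes the proof.
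\end{proof}

On Hilbert manifolds this accounts for every functor with Banach fibres. The proof is a cut-off argument of the kind used for Peetre's theorem; compare~\cite[Section~19]{KMS}.

\begin{Thm}\label{thm:hilbert}
Every product-preserving bundle functor from Hilbert manifolds to Banach manifolds has finite order. Such functors therefore correspond to the Banach-valued augmented Day algebras of finite height on Hilbert spaces.
\end{Thm}
\begin{proof}
Let $A=F_\lin$; its values are Banach spaces by the proof of Lemma~\ref{lem:vector}. Suppose that the order is not finite. Working in charts, translating and subtracting, we find for each $k\geqslant1$ Hilbert spaces $E_k$ and $G_k$, a smooth $G_k$-valued map $f_k$ defined near $0\in E_k$ with zero $k$-jet at $0$, and an element $n_k\in NE_k$ with $F(f_k)(n_k)\neq0$.

Let $E$ and $G$ be the Hilbert sums of the $E_k$ and of the $G_k$, and let $\pi_k\colon G\to G_k$ be the projections. As $E_k$ is a linear retract of $E$, we may assume that $E_k=E$. Replacing $(f_k,n_k)$ by $(f_k(s\,\cdot),n_k/s)$, and then multiplying $f_k$ by a constant, we may also assume that
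\[
\|n_k\|\leqslant1/k\qquad\text{and}\qquad\|F(f_k)(n_k)\|>\|A(\pi_k)\|.
\]
Let $\chi$ be a smooth function of $\|x\|^2$ which is $1$ near $0$ and vanishes outside the unit ball. For $j\leqslant k$ we have $\|d^jf_k(x)\|=O(\|x\|^{k+1-j})$. So for small enough $r_k>0$, the map $h_k(x)=\chi(x/r_k)f_k(x)$, extended by zero, is smooth on $E$ and has all derivatives of order at most $k$ bounded by $2^{-k}$. Thus $h=(h_k)_k\colon E\to G$ is smooth, and $h(0)=0$.

Since $\pi_kh=f_k$ near $0$, we have $A(\pi_k)F(h)(n_k)=F(f_k)(n_k)$, and so $\|F(h)(n_k)\|>1$. But $F(h)(n_k)\to F(h)(0)=0$ by continuity, a contradiction. The second assertion follows from Theorem~\ref{thm:finite}.
\end{proof}

\section{A functor of infinite order}
\label{sec:infinite}

We finish by showing that Theorem~\ref{thm:hilbert} fails for Banach manifolds. The example is a completion of the functor of smooth germs at $0\in\ell^1$.

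For $j\geqslant0$, let $B_j$ be the open ball of radius $2^{-j}$ about $0\in\ell^1$. For a Banach space $E$ and a smooth map $g\colon B_j\to E$, put
\[
\|g\|_j=\|g(0)\|+\sup_{B_j}\|dg\|+\sup_{B_j}\|d^2g\|,
\]
and note that $\sup_{B_j}\|g\|\leqslant\|g\|_j$. For a germ $g$ at $0$ of a smooth $E$-valued map, put
\[
|g|=\inf\sum_j2^{j^2}\|g_j\|_j,
\]
the infimum being over all ways of writing the germ as a finite sum of smooth maps $g_j\colon B_j\to E$. This is a finite seminorm, and $\|g(0)\|\leqslant|g|$. Let $AE$ be the Hausdorff completion of the space of germs, and let $\eps\colon AE\to E$ extend evaluation at $0$.

If $j=\max(j_1,\dots,j_n)$, then $2^{j^2}\leqslant2^{j_1^2}\cdots2^{j_n^2}$. Together with the Leibniz rule, this gives
\begin{equation}\label{eq:submult}
|b(g^1,\dots,g^n)|\leqslant C_n\|b\|\,|g^1|\cdots|g^n|
\end{equation}
for bounded $n$-linear $b$. So $A$ is a Banach-valued augmented Day algebra on Banach spaces. We now show that all smooth maps act on it.

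\begin{Lemma}\label{lem:comp}
Let $f\colon U\to G$ be a smooth map from an open subset of a Banach space to a Banach space, and let $x_0\in U$. There is $\rho>0$ such that, for every $K>0$, the seminorm $|f\circ g|$ is bounded over the germs $g$ with $|g|<K$ and $\|g(0)-x_0\|<\rho$.
\end{Lemma}
\begin{proof}
Choose $\rho$ so that the ball $D$ of radius $2\rho$ about $x_0$ lies in $U$, and $f$ and its first three derivatives are bounded on $D$. Choose $l$ with $2^{-l}K<\rho$. Subtracting constants from a decomposition of $g$, we may write $g=g(0)+\sum_jg_j$ with $g_j(0)=0$ and $\sum_j2^{j^2}\|g_j\|_j<K$. Put $s_j=g(0)+\sum_{i\leqslant j}g_i$.

For $j\geqslant l$ and $0\leqslant\theta\leqslant1$, the map $s_{j-1}+\theta g_j$ has first and second derivatives bounded by $K$ on $B_j$, and so sends $B_j$ into $D$. By the chain and Leibniz rules, there is a constant $C$, independent of $g$ and $j$, such that $\|f\circ s_l\|_l\leqslant C$ and, for $j>l$,
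\[
\|f\circ s_j-f\circ s_{j-1}\|_j=\Bigl\|\int_0^1df(s_{j-1}+\theta g_j)\,g_j\,d\theta\Bigr\|_j\leqslant C\|g_j\|_j.
\]
The germ $f\circ g$ is the finite sum of $f\circ s_l$ and these differences. Therefore $|f\circ g|\leqslant C(2^{l^2}+K)$.
\end{proof}

\begin{Prop}\label{prop:banach}
There is a product-preserving bundle endofunctor $F$ of Banach manifolds with $FU=\eps^{-1}(U)$ for open $U\subseteq E$, and with $F(f)[g]=[f\circ g]$ for each germ $g$ with $g(0)\in U$.
\end{Prop}
\begin{proof}
Let $f\colon U\to G$ be smooth and $x_0\in U$. Near $(x_0,x_0)$, Taylor's formula gives smooth Banach-valued maps $\rho_1$ and $\rho_2$ with
\[
f(y)-f(x)=\rho_1(x,y)(y-x)=df(x)(y-x)+\rho_2(x,y)(y-x,y-x).
\]
Apply Lemma~\ref{lem:comp} to $\rho_1$ and $\rho_2$, and use~\eqref{eq:submult}. For each $K$ we obtain a constant $C$ such that
\[
|f\circ h-f\circ g|\leqslant C|h-g|,\qquad|f\circ h-f\circ g-(df\circ g)(h-g)|\leqslant C|h-g|^2
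\]
whenever $|g|,|h|<K$ and $g(0),h(0)$ are close to $x_0$. By the first estimate, composition with $f$ induces a locally Lipschitz map $F(f)\colon\eps^{-1}(U)\to AG$. The same applies to $df$. By the second estimate and density, $F(f)$ is Fr\'echet differentiable, with
\[
d(F(f))(u)=A(\ev)\bigl(F(df)(u),-\bigr).
\]
By induction on $r$, each $F(f)$ is therefore of class $C^r$ for all $r$. Functoriality and naturality of $\eps$ hold on germs, and so everywhere by continuity. The bundle axioms follow as in Theorem~\ref{thm:main}, and Lemma~\ref{lem:glue} extends $F$ to manifolds.
\end{proof}

It remains to see that the completion retains polynomials of every degree. This rests on a Cauchy-type estimate, which we prove by averaging over changes of sign. Symmetrisation arguments for smooth functions on sequence spaces go back at least to~\cite{NS}.

\begin{Lemma}\label{lem:cauchy}
For $k\geqslant1$, let $P_k\colon\ell^1\to\ell^1(\mathbb N^k)$ be the polynomial $P_k(x)=(x_{i_1}\cdots x_{i_k})_{i_1,\dots,i_k}$. Then $|P_k|\geqslant2^{-k^2/4}$.
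\end{Lemma}
\begin{proof}
Let $n\geqslant k$. For $\sigma\in\{\pm1\}^n$, put $\xi(\sigma)=\frac1n\sum_{i=1}^n\sigma_ie_i$, a unit vector in $\ell^1$. Let $\zeta(\sigma)\in\ell^\infty(\mathbb N^k)$ have entry $\sigma_{i_1}\cdots\sigma_{i_k}$ at tuples of distinct indices from $\{1,\dots,n\}$, and $0$ elsewhere. Write $\sigma^i$ for $\sigma$ with its $i$th sign reversed. Then
\begin{equation}\label{eq:eigen}
\sum_{i=1}^n\tfrac12\bigl(\zeta(\sigma)-\zeta(\sigma^i)\bigr)=k\,\zeta(\sigma).
\end{equation}
Let $g\colon B_j\to\ell^1(\mathbb N^k)$ be smooth, with $K=\|g\|_j$ finite. For $0<t<2^{-j}$, define
\[
H_n^g(t)=2^{-n}\sum_\sigma\langle g(t\xi(\sigma)),\zeta(\sigma)\rangle,
\]
so that $|H_n^g(t)|\leqslant K$. The point $t\xi(\sigma^i)$ differs from $x=t\xi(\sigma)$ by $-2x_ie_i$, a vector of norm $2t/n$. So Taylor's formula gives
\[
\bigl\|dg(x)(x_ie_i)-\tfrac12\bigl(g(t\xi(\sigma))-g(t\xi(\sigma^i))\bigr)\bigr\|\leqslant Kt^2/n^2.
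\]
Sum over $i$, pair with $\zeta(\sigma)$, and average over $\sigma$. Reindexing by $\sigma\mapsto\sigma^i$ moves the differences from $g$ to $\zeta$, and so by~\eqref{eq:eigen},
\[
\bigl|t\,(H_n^g)'(t)-kH_n^g(t)\bigr|\leqslant Kt^2/n.
\]
Thus the derivative of $t^{-k}H_n^g(t)$ has modulus at most $Kt^{1-k}/n$. Integrate from $s$ to $t$, let $n\to\infty$, and then let $t\to2^{-j}$. We obtain
\begin{equation}\label{eq:cauchy}
\limsup_{n\to\infty}\,s^{-k}|H_n^g(s)|\leqslant2^{jk}\|g\|_j\qquad(0<s<2^{-j}).
\end{equation}

Now let $P_k=\sum_jg_j$ be a finite decomposition of germs with each $\|g_j\|_j$ finite, and fix $s>0$ so small that it holds at all vectors of norm $s$. Direct calculation gives
\[
s^{-k}H_n^{P_k}(s)=\frac{n(n-1)\cdots(n-k+1)}{n^k},
\]
which tends to $1$. Since $H_n^g$ is linear in $g$, and $jk\leqslant j^2+k^2/4$, we conclude from~\eqref{eq:cauchy} that
\[
1\leqslant\sum_j2^{jk}\|g_j\|_j\leqslant2^{k^2/4}\sum_j2^{j^2}\|g_j\|_j.\qedhere
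\]
\end{proof}

\begin{Thm}\label{thm:infinite}
There is a product-preserving bundle endofunctor of the category of Banach manifolds which does not have finite order.
\end{Thm}
\begin{proof}
Take $F$ as in Proposition~\ref{prop:banach}, and let $u\in F\ell^1$ be the class of the identity germ, which lies over $0$. For each $k\geqslant1$, the map $P_k$ has the same $(k-1)$-jet at $0$ as the zero map. But $F(P_k)(u)=[P_k]$ is non-zero by Lemma~\ref{lem:cauchy}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} W.~Bertram and A.~Souvay, \emph{A general construction of Weil functors}, arXiv:1111.2463.
\bibitem{BET} R.~Blute, T.~Ehrhard and C.~Tasson, \emph{A convenient differential category}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{53} (2012), 211--232.
\bibitem{CF} I.~Colojoar\u a and C.~Foia\c s, \emph{Theory of generalized spectral operators}, Gordon and Breach, 1968.
\bibitem{Day} B.~Day, \emph{On closed categories of functors}, Reports of the Midwest Category Seminar IV, Lecture Notes in Math. 137, Springer, 1970, 1--38.
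\bibitem{Eck} D.~J.~Eck, \emph{Product-preserving functors on smooth manifolds}, J. Pure Appl. Algebra \textbf{42} (1986), 133--140.
\bibitem{FK} A.~Fr\"olicher and A.~Kriegl, \emph{Linear spaces and differentiation theory}, Wiley, 1988.
\bibitem{KainzMichor} G.~Kainz and P.~W.~Michor, \emph{Natural transformations in differential geometry}, Czechoslovak Math. J. \textbf{37} (1987), 584--607.
\bibitem{KMS} I.~Kol\'a\v r, P.~W.~Michor and J.~Slov\'ak, \emph{Natural operations in differential geometry}, Springer, 1993.
\bibitem{KM96} A.~Kriegl and P.~W.~Michor, \emph{Product preserving functors of infinite dimensional manifolds}, Arch. Math. (Brno) \textbf{32} (1996), 289--306.
\bibitem{KM97} A.~Kriegl and P.~W.~Michor, \emph{The convenient setting of global analysis}, Math. Surveys Monogr. 53, Amer. Math. Soc., 1997.
\bibitem{Luciano} O.~O.~Luciano, \emph{Categories of multiplicative functors and Weil's infinitely near points}, Nagoya Math. J. \textbf{109} (1988), 69--89.
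\bibitem{NS} A.~S.~Nemirovski\u\i\ and S.~M.~Semenov, \emph{On polynomial approximation of functions on Hilbert space}, Math. USSR Sbornik \textbf{21} (1973), 255--277.
\bibitem{Weil} A.~Weil, \emph{Th\'eorie des points proches sur les vari\'et\'es diff\'erentiables}, G\'eom\'etrie diff\'erentielle (Strasbourg, 1953), CNRS, 1953, 111--117.
\end{thebibliography}

\end{document}
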